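# The block Schur–Horn theorem for compact self-adjoint operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bownik and Jasper characterized the diagonals of compact self-adjoint operators with prescribed nonzero eigenvalues. We characterize their *block* diagonals, for every decomposition of the Hilbert space into infinitely many summands of arbitrary finite or infinite dimensions. Their theorem is the case of one-dimensional summands. As part of the proof we solve Horn's problem for infinite sums of positive compact operators with compact sum.

## 1. Introduction

Hilbert spaces are complex and separable. Write $[N]=\{1,\dots,N\}$ and $x(K)=\sum_{j\in K}x_j$. Let $c_0^\downarrow$ be the set of nonincreasing sequences with limit $0$. For a positive compact operator $A$, the sequence $\lambda(A)\in c_0^\downarrow$ lists its nonzero eigenvalues, padded with zeros if the rank is finite. For $d,\lambda\in c_0^\downarrow$, write $d\prec_w\lambda$ if $d([n])\le\lambda([n])$ for all $n$, and put
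$$\operatorname{exc}(\lambda,d)=\liminf_{n\to\infty}\sum_{j\le n}(\lambda_j-d_j).$$

For compact self-adjoint $S,T$, write $S\sim T$ if they have the same nonzero eigenvalues with multiplicity. On a fixed infinite-dimensional space, this says that $S$ lies in the norm closure of the unitary orbit of $T$. We write $T_\pm$ for the positive and negative parts of $T$.

### Previous results

Let $\lambda^\pm=\lambda(T_\pm)$. Let $d^\pm$ be the decreasing rearrangements of the positive and negative parts of a real null sequence $d$, and put $e_\pm=\operatorname{exc}(\lambda^\pm,d^\pm)$. The main theorem of Bownik and Jasper [BJ1, Theorem 1.3] says that $d$ is a diagonal of some $S\sim T$ if and only if $d^\pm\prec_w\lambda^\pm$ and
$$d^+\in\ell^1\Rightarrow e_+\le e_-,\qquad d^-\in\ell^1\Rightarrow e_-\le e_+.\tag{1}$$

The positive case is due to Kaftal and Weiss [KW], and Loreaux and Weiss [LW] studied its dependence on the kernel. That kernel problem was solved in 2026 by Bownik and Jasper [BJ3] and by Zhao [Z]. Noncompact operators are treated in [BJ2, Z]. All these results concern scalar diagonals.

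Block diagonals of Hermitian matrices were characterized by Li and Poon [LP] (see also [M]), using the solution of Horn's problem [Kl, KT, F1]. After work of Friedland [Fr] and Fulton [F2], Bercovici, Li and Timotin [BLT] solved Horn's problem for *finitely many* compact summands. This settles the block problem for positive $T$ and finitely many blocks. To my knowledge, no characterization was known for infinitely many blocks, even of size $2\times2$.

### New results

For $K=\{k_1<\dots<k_q\}$, let $\pi(K)$ be the partition $(k_q-q,\dots,k_1-1)$. For $n\ge2$, let $\mathcal H(n,N)$ be the set of *Horn tuples*. These are the tuples $\mathbf K=(K_0;K_1,\dots,K_n)$ of subsets of $[N]$, of a common size $q\ge0$, such that the product of Schur functions $s_{\pi(K_1)}\cdots s_{\pi(K_n)}$ contains some $s_\kappa$ with $\kappa\subseteq\pi(K_0)$.

Let $\lambda\in c_0^\downarrow$ and $b=(b^i)_{i\ge1}$ with $b^i\in c_0^\downarrow$. Put $\tau_n=\sum_{i>n}b^i_1\in[0,\infty]$. With the convention $0\cdot\infty=0$, define
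$$L_n(\mathbf K;\lambda)=\lambda([n^2]\setminus K_0)-\sum_{i\le n}b^i([n]\setminus K_i),\qquad \mathbf K\in\mathcal H(n,n^2),$$
$$U_n(\mathbf K;\lambda)=\lambda(K_0)-\sum_{i\le n}b^i(K_i)-|K_0|\,\tau_n,\qquad \mathbf K\in\textstyle\bigcup_N\mathcal H(n,N).$$
Write $b\prec\lambda$ if all $L_n(\mathbf K;\lambda)\ge0$, and set
$$\rho(\lambda,b)=\sup_{n,\mathbf K}U_n(\mathbf K;\lambda),\qquad 
\sigma(\lambda,b)=\sup_m\ \inf\{L_n(\mathbf K;\lambda):n\ge m,\ K_0\cap[m]=\emptyset\}.$$
The empty tuple gives $\rho\ge0$. If $\sum_i b^i_1=\infty$, then $\rho=0$.

An operator $S$ on $H=\bigoplus H_i$ has *block diagonal* $(D_i)$ if its compression to each $H_i$ is $D_i$.

**Theorem A.** *Let $H=\bigoplus_{i=1}^\infty H_i$, where the $H_i\neq0$ have arbitrary dimensions. Let $D_i$ be compact and self-adjoint on $H_i$, and let $T$ be compact and self-adjoint. Put*
$$b^\pm=\big(\lambda((D_i)_\pm)\big)_{i\ge1},\qquad \rho_\pm=\rho(\lambda^\pm,b^\pm),\qquad\sigma_\pm=\sigma(\lambda^\pm,b^\pm).$$
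*Then $(D_i)$ is the block diagonal of some $S\sim T$ if and only if*
$$b^+\prec\lambda^+,\qquad b^-\prec\lambda^-,\qquad \rho_+\le\sigma_-,\qquad\rho_-\le\sigma_+.$$

For blocks of bounded size, the last two conditions become exactly (1).

**Corollary B.** *Suppose $D=\bigoplus D_i$ is compact, and put $d^\pm=\lambda(D_\pm)$. Suppose that for each sign, either $D_\pm$ is trace class or $\sup_i\operatorname{rank}(D_i)_\pm<\infty$. Then $(D_i)$ is the block diagonal of some $S\sim T$ if and only if $b^\pm\prec\lambda^\pm$ and (1) holds. In that case $\sigma_\pm=e_\pm$.*

When all $\dim H_i=1$, the condition $b^\pm\prec\lambda^\pm$ is equivalent to $d^\pm\prec_w\lambda^\pm$ (Lemma 9). Thus Corollary B contains [BJ1, Theorem 1.3]. We do not use that theorem in the proof.

A *packing* of $b$ in a positive compact operator $A$ is a sequence of positive operators $A_i$ with $\lambda(A_i)=b^i$ and $\sum A_i\le A$. Its *remainder* is $A-\sum A_i$, and its *defect* is the trace of the remainder. Each $A_i$ vanishes on $\ker A$, so the set $\Delta(\lambda,b)\subseteq[0,\infty]$ of defects depends only on $\lambda=\lambda(A)$ and $b$.

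**Theorem C.** *A packing exists if and only if $b\prec\lambda$, and then*
$$\Delta(\lambda,b)=[\rho(\lambda,b),\sigma(\lambda,b)].$$
*In particular, $A=\sum_{i=1}^\infty A_i$ for some positive $A_i$ with $\lambda(A_i)=b^i$ if and only if all $L_n(\mathbf K;\lambda)\ge0$ and all $U_n(\mathbf K;\lambda)\le0$.*

We also obtain a statement about the unitary orbit itself.

**Proposition D.** *Suppose the conditions of Theorem A hold and $\dim\ker T=\infty$. If $\min(\sigma_+,\sigma_-)>0$, then $S$ can be chosen unitarily equivalent to $T$. In the setting of Corollary B, it suffices that $\sigma_++\sigma_->0$.*

Like the theorem it extends, Theorem A concerns the closed orbit. We do not determine all possible values of $\dim\ker S$, as [BJ3, Z] do for scalar diagonals. Example 2 in Section 7 shows that this question behaves differently for blocks.

## 2. Two elementary lemmas

We write $uv^*$ for the operator $h\mapsto\langle h,v\rangle u$. Sums of positive operators converge strongly.

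**Lemma 1.** *If $0\le A\le B$ are compact, then $\operatorname{tr}(B-A)=\sum_j(\lambda_j(B)-\lambda_j(A))$.*

*Proof.* Call the sum $\Sigma$; its terms are nonnegative. Taking the trace over the first $n$ eigenvectors of $B$ and using Ky Fan's inequality gives $\sum_{j\le n}(\lambda_j(B)-\lambda_j(A))\le\operatorname{tr}(B-A)$.

Conversely, let $Q_n$ project onto the eigenvectors for the nonzero values among $\lambda_1(A),\dots,\lambda_n(A)$. Let $F$ project onto an $m$-dimensional subspace of $\ker A$. Then
$$\operatorname{tr}\,(Q_n+F)(B-A)\le\sum_{j\le n+m}\lambda_j(B)-\sum_{j\le n}\lambda_j(A)\le\Sigma+m\lambda_{n+1}(A).$$
Let $n\to\infty$, and then let $F$ exhaust $\ker A$. ∎

The next lemma is the usual passage between sums and Gram matrices.

**Lemma 2.** *Let $(A_i)$ be a packing of $b$ in $A$, and let $B_i\ge0$ act on $H_i$ with $\lambda(B_i)=b^i$. There is a contraction $W=(W_1,W_2,\dots)$ defined on $\bigoplus H_i$ with*
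$$W_i^*AW_i=B_i,\qquad A^{1/2}W_iW_i^*A^{1/2}=A_i.$$
*Moreover, $\|\sum_{i>n}A_i\|\to0$ and $\lambda(\bigoplus B_i)\prec_w\lambda(\sum A_i)$.*

*Proof.* Choose $X_i$ with $X_i^*X_i=B_i$ and $X_iX_i^*=A_i$. The row $X=(X_i)$ satisfies $XX^*=\sum A_i\le A$. By Douglas's factorization lemma, $X=A^{1/2}W$ for a contraction $W$. Since $X$ is compact, its restrictions to $\bigoplus_{i>n}H_i$ tend to $0$ in norm. The last claim is Ky Fan's inequality for $X^*X\sim XX^*$, whose block diagonal is $(B_i)$. ∎

## 3. Block diagonals correspond to equal defects

**Theorem 3.** *In the setting of Theorem A, $(D_i)$ is the block diagonal of some $S\sim T$ if and only if $\Delta(\lambda^+,b^+)\cap\Delta(\lambda^-,b^-)\ne\emptyset$. If this intersection has a nonzero element and $\dim\ker T=\infty$, then $S$ can be chosen unitarily equivalent to $T$.*

The following lemma proves necessity.

**Lemma 4.** *Let $S$ be compact and self-adjoint, with a finite or infinite block diagonal $(D_i)$. There are positive operators $A_i^\pm\sim(D_i)_\pm$ and $R_\pm\ge0$ such that $S_\pm=\sum_iA_i^\pm+R_\pm$ and $\operatorname{tr}R_+=\operatorname{tr}R_-$.*

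*Proof.* Let $Q_i$ and $Q_i'$ project onto the spectral subspaces of $D_i$ in $H_i$ for $[0,\infty)$ and $(-\infty,0)$. Put $Q=\sum Q_i$ and $Q'=I-Q$. Then
$$M_i:=Q_iS_+Q_i=(D_i)_++Q_iS_-Q_i.$$
Take the polar decomposition $S_+^{1/2}Q_i=V_iM_i^{1/2}$. Both positive summands of $M_i$ are supported on the initial space of $V_i$. Hence $A_i^+:=V_i(D_i)_+V_i^*\sim(D_i)_+$, and
$$R_+:=S_+-\sum_iA_i^+=S_+^{1/2}Q'S_+^{1/2}+\sum_iV_iQ_iS_-Q_iV_i^*\ge0.$$
Thus $\operatorname{tr}R_+=\operatorname{tr}Q'S_+Q'+\operatorname{tr}QS_-Q$. The same construction with $S_-$ and $Q_i'$ gives the same number. ∎

For sufficiency, let $T$ act on $\mathcal E$. Call a bounded operator $X$ with values in $\mathcal E$ *balanced* if
$$\operatorname{tr}(X^*TX)_+=\operatorname{tr}(X^*TX)_-\in(0,\infty].$$
Call $Y:\mathbb C^2\to\mathcal E$ a *pair* if $Y^*TY=\operatorname{diag}(t,-t)$ for some $t>0$.

**Lemma 5.** *If $X$ is balanced, then $XX^*=\sum_jY_jY_j^*$ for countably many pairs $Y_j$.*

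*Proof.* Let $R=X^*TX$ and $s=\operatorname{tr}R_\pm$. Choose orthonormal bases $(f_k)$ and $(g_l)$ of the spectral subspaces of $R$ for $[0,\infty)$ and $(-\infty,0)$. Choose the first so that a fixed eigenvector with positive eigenvalue has no zero coordinate. Then the numbers $p_k=\langle Rf_k,f_k\rangle$ and $q_l=-\langle Rg_l,g_l\rangle$ are positive, and both families sum to $s$.

Partition $[0,s)$ into consecutive intervals of lengths $p_k$, and also into consecutive intervals of lengths $q_l$. Let $t_{kl}$ be the length of the intersection of the $k$th and $l$th intervals. For $t_{kl}>0$, take the pair with columns $\sqrt{t_{kl}/p_k}\,Xf_k$ and $\sqrt{t_{kl}/q_l}\,Xg_l$. The claim follows from $\sum_lt_{kl}=p_k$ and $\sum_kt_{kl}=q_l$. ∎

The key step is that any sufficiently small block, of any dimension, can absorb a fixed fraction of a pair.

**Lemma 6.** *Let $Y$ be a pair with $\|Y\|\le1$, and let $v\in\mathcal E$. There is $\delta>0$ with the following property. For every Hilbert space $H'\ne0$ and contraction $V:H'\to\mathcal E$ with $\|TV\|\le\delta$, there are $V':H'\to\mathcal E$ and a balanced $X$ such that*
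$$V'^*TV'=V^*TV,\qquad V'V'^*+XX^*=VV^*+YY^*,\qquad\|V'^*v\|^2\ge\tfrac19\|Y^*v\|^2.$$

*Proof.* Choose $\theta\in\{1,-1\}$ so that $x=(1,\theta)/\sqrt2$ satisfies $|\langle v,Yx\rangle|^2\ge\frac12\|Y^*v\|^2$. Put
$$Z=(V,Y):H'\oplus\mathbb C^2\to\mathcal E,\qquad B=Z^*TZ,\qquad D'=V^*TV.$$
Let $\beta_j^\pm=\lambda_j(B_\pm)$ and $\alpha_j^\pm=\lambda_j((D')_\pm)$. For the nonzero values, choose orthonormal eigenvectors $u_j^\pm$ of $B$ and $h_j^\pm$ of $D'$. Put $h_j^\pm=0$ when $\alpha_j^\pm=0$.

The operator $B$ has block diagonal $(D',\operatorname{diag}(t,-t))$. Hence $\alpha_j^\pm\le\beta_j^\pm$. By Lemmas 4 and 1, both sums below equal $t+\operatorname{tr}R_\pm$, so
$$\sum_j(\beta_j^+-\alpha_j^+)=\sum_j(\beta_j^--\alpha_j^-).\tag{2}$$
Also $\|B-0\oplus\operatorname{diag}(t,-t)\|\le3\delta$. As $\delta\to0$, therefore, $\beta_1^\pm\to t$. With suitable phases, $u_1^+$ and $u_1^-$ tend to the standard basis vectors of $\mathbb C^2$. These limits are uniform in $H'$ and $V$.

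In the plane $\Pi=\operatorname{span}(u_1^+,u_1^-)$, put
$$\xi=\frac{\sqrt{\beta_1^-}\,u_1^++\theta\sqrt{\beta_1^+}\,u_1^-}{\sqrt{\beta_1^++\beta_1^-}},\qquad
\zeta=\frac{\sqrt{\beta_1^++\beta_1^-}}{2\beta_1^+\beta_1^-}\Big(\sqrt{\beta_1^-}\,u_1^+-\theta\sqrt{\beta_1^+}\,u_1^-\Big).$$
Then $\langle B\xi,\xi\rangle=\langle B\zeta,\zeta\rangle=0$ and $\langle B\xi,\zeta\rangle=1$. As $\delta\to0$, the unit vector $\xi$ tends to $0\oplus x$, and $\zeta$ stays bounded.

Let $a=\alpha_1^++\alpha_1^-$. If $a>0$, put
$$f=a^{-1/2}\Big(\sqrt{\alpha_1^+}h_1^++\sqrt{\alpha_1^-}h_1^-\Big),\qquad g=\tfrac12a^{1/2}\Big(\sqrt{\alpha_1^+}h_1^+-\sqrt{\alpha_1^-}h_1^-\Big).$$
If $a=0$, let $f$ be any unit vector of $H'$, and let $g=0$. In both cases $\|f\|=1$, $\|g\|\le\delta$, and
$$fg^*+gf^*=\alpha_1^+h_1^+(h_1^+)^*-\alpha_1^-h_1^-(h_1^-)^*.$$
Define
$$C_0=\tfrac12\xi f^*+2\zeta g^*,\qquad C=C_0+\sum_{\pm}\ \sum_{j\ge2,\ \alpha_j^\pm>0}\sqrt{\alpha_j^\pm/\beta_j^\pm}\;u_j^\pm(h_j^\pm)^*.$$
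For small $\delta$ we have $\|C_0\|<1$, so $C$ is a contraction. Since $C_0^*BC_0=fg^*+gf^*$, we get $C^*BC=D'$.

Set $V'=ZC$ and $X=Z(I-CC^*)^{1/2}$. The two required identities hold. Moreover $V'f\to\frac12Yx$ and $\|V'^*v\|\ge|\langle v,V'f\rangle|$. This gives the required inequality for small $\delta$.

It remains to check that $X$ is balanced. The operator $X^*TX=(I-CC^*)^{1/2}B(I-CC^*)^{1/2}$ is the direct sum of a zero operator, the scalars $\pm(\beta_j^\pm-\alpha_j^\pm)$ for $j\ge2$, and an operator on $\Pi$. The last is congruent to $B|_\Pi$, so it has one positive and one negative eigenvalue. Its trace is $(\beta_1^+-\alpha_1^+)-(\beta_1^--\alpha_1^-)$. By (2), $X$ is balanced. ∎

*Proof of sufficiency in Theorem 3.* Write $\mathcal E=\mathcal E_+\oplus\mathcal E_-\oplus\ker T$ according to the sign of $T$. Take packings of $b^\pm$ in $T_\pm|_{\mathcal E_\pm}$ with a common defect $s$. Lemma 2 gives maps $W_i^\pm:H_i\to\mathcal E_\pm$. Since $T_\pm$ is injective on $\mathcal E_\pm$, the map $W_i^\pm$ vanishes on $\ker(D_i)_\pm$. Hence $W_i^+(W_i^-)^*=0$, and $W_i=W_i^++W_i^-$ satisfies
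$$W_i^*TW_i=D_i,\qquad G:=I-\sum_iW_iW_i^*=G_+\oplus G_-\oplus I,$$
where $G_\pm\ge0$ and $\operatorname{tr}G_\pm^{1/2}T_\pm G_\pm^{1/2}=s$.

If $s=0$, then $G_\pm=0$. The row $W=(W_i)$ is a partial isometry onto $(\ker T)^\perp$, and $S=W^*TW$ works.

Suppose $s>0$. Call $(W_i)$ a *state* if $W_i^*TW_i=D_i$ for all $i$ and $G=I-\sum W_iW_i^*$ equals $\sum Y_jY_j^*$ for countably many pairs. Our $G^{1/2}$ is balanced, so by Lemma 5 we have a state. In every state the row $W$ is a contraction. Thus $\|TW_i\|\to0$ by compactness, and $\sum_i\|W_i^*v\|^2<\infty$ for each $v$.

Fix a state, an integer $m$, and $v$ with $\langle Gv,v\rangle>0$. Choose finitely many of the pairs, $Y_1,\dots,Y_r$, with $\sum_{j\le r}\|Y_j^*v\|^2\ge\frac12\langle Gv,v\rangle$. Apply Lemma 6 to $Y_j$ and $W_{i_j}$, where $i_1,\dots,i_r>m$ are distinct and large. By Lemma 5 the result is again a state. If the $i_j$ are large enough, its operator $G'$ satisfies
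$$\langle G'v,v\rangle\le\tfrac{17}{18}\langle Gv,v\rangle+\sum_{j\le r}\|W_{i_j}^*v\|^2\le\tfrac{19}{20}\langle Gv,v\rangle.$$
So finitely many changes at indices greater than $m$ make $\langle Gv,v\rangle$ as small as we wish.

*Freezing.* Let $(v_l)$ list each vector of an orthonormal basis of $\mathcal E$ infinitely often, and let $m_0=0$. At stage $l$, change finitely many terms with index greater than $m_{l-1}$ so that $\langle Gv_l,v_l\rangle<1/l$. Then choose $m_l>m_{l-1}$, beyond all changed indices, with
$$\sum_{i\le m_l}\|W_i^*v_l\|^2>1-1/l.$$
Each $W_i$ is eventually constant. For the limit sequence, $I-\sum W_iW_i^*$ is positive and has zero diagonal, so $WW^*=I$.

Therefore $S=W^*TW$ has block diagonal $(D_i)$ and is unitarily equivalent to $T\oplus0_{\ker W}$. If $\dim\ker T=\infty$, it is unitarily equivalent to $T$. ∎

## 4. Horn tuples

For nonincreasing vectors $\gamma,\alpha^1,\dots,\alpha^n\in\mathbb R^N$ and $\mathbf K\in\mathcal H(n,N)$, put
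$$w(\mathbf K)=\gamma(K_0)-\sum_i\alpha^i(K_i),\qquad w^c(\mathbf K)=\gamma([N]\setminus K_0)-\sum_i\alpha^i([N]\setminus K_i).$$
Note that $w+w^c$ is constant. We use three known finite-dimensional facts.

**(H1)** [F1] If $C=\sum A_i$ are Hermitian matrices with eigenvalues $\gamma$ and $\alpha^i$, then $w\le0\le w^c$ on $\mathcal H(n,N)$.

**(H2)** [BLT, Proposition 3.2] Suppose $(\gamma',\alpha'^i)$ satisfies $w\le0$ and $(\gamma'',\alpha''^i)$ satisfies $w^c\ge0$ on $\mathcal H(n,N)$. Then there are Hermitian matrices $C=\sum A_i$ such that the eigenvalue list of $C$ lies entrywise between $\gamma'$ and $\gamma''$, and that of $A_i$ lies between $\alpha'^i$ and $\alpha''^i$.

**(H3)** For a subspace $E$ and a complete flag $F$ in $\mathbb C^N$, let $\operatorname{pos}(E,F)=\{j:E\cap F_j\ne E\cap F_{j-1}\}$. For generic flags $F^0,\dots,F^n$, the set $\mathcal H(n,N)$ consists exactly of the tuples $\mathbf K(E)$, $E\subseteq\mathbb C^N$, given by
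$$K_0=\operatorname{pos}(E,F^0),\qquad K_i=\{N+1-j:j\in\operatorname{pos}(E,F^i)\}.$$

Fact (H3) is standard Schubert calculus. Our definition says that the corresponding product of Schubert classes is nonzero [F1]. By Kleiman's transversality theorem [K], this holds exactly when generic translates of the open Schubert cells meet.

The definition also shows that two operations preserve Horn tuples:

- *shifting*: replacing an element of $K_0$ by a larger integer outside $K_0$, enlarging $N$ if necessary;
- *appending* a set $K_{n+1}=[q]$, where $q=|K_0|$.

The next lemma is the supermodularity familiar from Harder–Narasimhan filtrations. We will use it as in the tight-set argument for polymatroids.

**Lemma 7.** *Let $\mathbf K^1,\dots,\mathbf K^r\in\mathcal H(n,N)$.*

*(a) If $w\le0$ on $\mathcal H(n,N)$, some $\mathbf K\in\mathcal H(n,N)$ has $K_0\supseteq\bigcup_lK_0^l$ and $w(\mathbf K)\ge\sum_lw(\mathbf K^l)$.*

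*(b) If $w^c\ge0$ on $\mathcal H(n,N)$, some $\mathbf K\in\mathcal H(n,N)$ has $K_0\subseteq\bigcap_lK_0^l$ and $w^c(\mathbf K)\le\sum_lw^c(\mathbf K^l)$.*

*Proof.* By induction, assume $r=2$. Write the two tuples as $\mathbf K(E)$ and $\mathbf K(E')$. The vectors $x^0=\gamma$ and $x^i=(-\alpha^i_{N+1-j})_j$ are nonincreasing. Summation by parts gives
$$w(\mathbf K(E))=\sum_{i=0}^n\Big(x_N^i\dim E+\sum_{j<N}(x_j^i-x_{j+1}^i)\dim(E\cap F_j^i)\Big).$$
For every subspace $F$,
$$\dim((E+E')\cap F)+\dim(E\cap E'\cap F)\ge\dim(E\cap F)+\dim(E'\cap F),$$
with equality for $F=\mathbb C^N$. Hence
$$w(\mathbf K(E+E'))+w(\mathbf K(E\cap E'))\ge w(\mathbf K(E))+w(\mathbf K(E')),$$
and $w^c$ satisfies the reverse inequality. Finally, $\operatorname{pos}(E,F^0)$ increases with $E$. Take $\mathbf K(E+E')$ for (a) and $\mathbf K(E\cap E')$ for (b). ∎

## 5. Proof of Theorem C

We first show that the remainder can be used up when the norms of the summands are not summable.

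**Lemma 8.** *Suppose $\sum_ib_1^i=\infty$ and $b$ has a packing in $A$. Then it has a packing $(A_i)$ with $\sum A_i=A$.*

*If the given packing has nonzero remainder, we can also arrange that infinitely many nonzero $A_i$ have a unit eigenvector $u$ for the eigenvalue $\|A_i\|$ with $2\|A_i\|uu^*\le A$.*

*Proof.* Fix a unit vector $v$ and $0<\varepsilon\le\|A\|$. Put $c=\varepsilon/(4\|A\|)$ and $\kappa=2/c\ge8$. Suppose the current remainder $R$ has $\langle Rv,v\rangle\ge\varepsilon$, and let $i$ be an index with $0<a:=\|A_i\|\le\varepsilon/\kappa$. We describe a *move* at $i$.

Put $y_0=Rv/\langle Rv,v\rangle^{1/2}$. Then $y_0y_0^*\le R$ and $\varepsilon\le|\langle y_0,v\rangle|^2\le\|y_0\|^2\le\|A\|$. So the unit vector $y=y_0/\|y_0\|$ satisfies $\varepsilon yy^*\le R$ and $|\langle y,v\rangle|^2\ge4c$. Let
$$M=A_i+\kappa a\,yy^*\le A_i+R,$$
with orthonormal eigenvectors $u_j$ for its nonzero eigenvalues $\lambda_j(M)$. Since
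$$\kappa a\le\langle Mu_1,u_1\rangle\le a+\kappa a|\langle u_1,y\rangle|^2,$$
a suitable phase gives $\|u_1-y\|^2\le2/\kappa=c$. Hence $|\langle u_1,v\rangle|^2\ge c$.

Replace $A_i$ by $A_i'=\sum_jb_j^iu_ju_j^*\le M$. We still have a packing, and $\langle Rv,v\rangle$ drops by at least $c\|A_i\|-\langle A_iv,v\rangle$.

By Lemma 2, $\|A_i\|\to0$. We may therefore make moves at successive large indices with $A_i\ne0$, for as long as $\langle Rv,v\rangle\ge\varepsilon$. This process stops, because $\sum\|A_i\|=\infty$ while $\sum\langle A_iv,v\rangle<\infty$. Thus finitely many moves beyond any given index achieve $\langle Rv,v\rangle<\varepsilon$. The freezing argument of Section 3 now gives $\sum A_i=A$, with each index moved at most once.

After a move the remainder is nonzero, since it dominates $M-A_i'$, which has trace $\kappa a$ by Lemma 1. So if the initial remainder is nonzero, infinitely many moves occur. At each of them, $2a\,u_1u_1^*\le M\le A$. ∎

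Now fix $b$, and omit it from the notation for $\rho,\sigma,\Delta$. Call $\mu\in c_0^\downarrow$ *attainable* if $\mu=\lambda(\sum A_i)$ for a compact sum of positive operators with $\lambda(A_i)=b^i$. Comparing $\operatorname{diag}\mu$ with $\operatorname{diag}\lambda$ and using Lemma 1, we have
$$\Delta(\lambda)=\Big\{\sum_j(\lambda_j-\mu_j):\ \mu\le\lambda,\ \mu\text{ attainable}\Big\}.\tag{3}$$
Directly from the definition of $\sigma$,
$$\mu\le\lambda\quad\Longrightarrow\quad\sigma(\lambda)\le\sigma(\mu)+\sum_j(\lambda_j-\mu_j).\tag{4}$$

**Step 1: necessity.** *If $\mu=\lambda(\sum A_i)$ is attainable, then $b\prec\mu$ and $\rho(\mu)=0$.*

We may assume the underlying space is infinite dimensional. Truncate each of $A_1,\dots,A_n$ to its first $n$ eigenvalues. The truncations act on a common $n^2$-dimensional subspace, and the eigenvalues of their sum are bounded by $\mu$. So (H1) gives $L_n(\mathbf K;\mu)\ge0$.

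For the other family we may assume $\tau_n<\infty$. Compress to the span of the first $N$ eigenvectors of $\sum A_i$. The compression of $\sum_{i\le n}A_i$ has $j$th eigenvalue at least $\mu_j-\tau_n$, and that of $A_i$ has eigenvalues bounded by $b^i$. So (H1) gives $U_n(\mathbf K;\mu)\le0$.

If moreover $\mu\le\lambda$ and $s=\sum(\lambda_j-\mu_j)$, it follows that
$$U_n(\mathbf K;\lambda)\le s,\qquad L_n(\mathbf K;\lambda)\ge(\lambda-\mu)([n^2]\setminus K_0).$$
Hence every $s\in\Delta(\lambda)$ forces $b\prec\lambda$ and $\rho(\lambda)\le s\le\sigma(\lambda)$.

**Step 2: existence.** *If $L_n(\cdot\,;\lambda)\ge0$ for infinitely many $n$, then a packing exists. In particular, $b\prec\lambda$.*

For such $n$, apply (H2) with $N=n^2$, $\gamma'=0$, $\gamma''=(\lambda_j)_{j\le N}$, and
$$\alpha'^i=\alpha''^i=(b_1^i,\dots,b_n^i,0,\dots,0).$$
After diagonalizing the sum, we get positive operators $A_i^{(n)}$ on $\ell^2$ with these eigenvalues and $\sum_{i\le n}A_i^{(n)}\le A:=\operatorname{diag}\lambda$. The order interval $[0,A]$ is norm compact because $A$ is compact. A diagonal subsequence converges in norm for each $i$, and the limit is a packing.

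From now on assume $b\prec\lambda$.

**Step 3: the largest defect.** The set of $\mu\in c_0^\downarrow$ with $\mu\le\lambda$ and $b\prec\mu$ is nonempty and compact in the product topology. Let $\underline\mu$ minimize $\sum2^{-j}\mu_j$ on it. By Step 2, $b$ packs in $\operatorname{diag}\underline\mu$. By Step 1 and minimality, the sum of that packing has eigenvalues $\underline\mu$. So $\underline\mu$ is attainable. We claim that
$$\sigma(\underline\mu)=0.\tag{5}$$

If $\underline\mu$ has a zero entry, then $\sum_{i,j}b_j^i=\sum_j\underline\mu_j<\infty$. The empty tuples then give $L_n\to0$, which proves (5).

Otherwise fix $m$, $\varepsilon>0$, and $j\le m$. Let $j'\ge j$ be the last index with $\underline\mu_{j'}=\underline\mu_j$. Lower this entry by a positive amount at most $\varepsilon$, preserving monotonicity. By minimality and Step 2, the new sequence violates some inequality $L_n\ge0$ for *every* large $n$. The violating tuple has $j'\in[n^2]\setminus K_0$ and $L_n(\mathbf K;\underline\mu)<\varepsilon$. If $j\in K_0$, shift $j$ to $j'$; this leaves $L_n(\mathbf K;\underline\mu)$ unchanged. So we may assume $j\notin K_0$.

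Choose one $n\ge m$ that works for all $j\le m$. Lemma 7(b) gives a tuple with $K_0\cap[m]=\emptyset$ and $L_n(\mathbf K;\underline\mu)<m\varepsilon$. This proves (5).

By (3), (4) and Step 1,
$$\sigma(\lambda)=\sum_j(\lambda_j-\underline\mu_j)\in\Delta(\lambda).\tag{6}$$

**Step 4: the case $\sum_ib_1^i=\infty$.** Here $\rho(\lambda)=0$. Take a packing in $A$ whose remainder $R$ has trace $\sigma(\lambda)$. Given $0\le s\le\sigma(\lambda)$, choose $0\le R_1\le R$ with $\operatorname{tr}R_1=s$. Lemma 8, applied to $A-R_1$, gives a packing in $A$ with defect $s$. This proves the theorem in this case.

For the remaining steps assume $\sum_ib_1^i<\infty$, so that $\tau_n\to0$.

**Step 5: attainability.** *If $b\prec\mu$ and $\rho(\mu)=0$, then $\mu$ is attainable.*

Apply (H2) with $N=n^2$ and
$$\gamma'=(\mu_j-\tau_n)_{j\le N},\quad\alpha'^i=(b_j^i)_{j\le N},\quad\gamma''=(\mu_j)_{j\le N},\quad\alpha''^i=(b_1^i,\dots,b_n^i,0,\dots,0).$$
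We get positive matrices $A_i^{(n)}$, $i\le n$, with $\lambda_j(A_i^{(n)})\le b_j^i$ and equality for $j\le n$. For $j\le N$, the $j$th eigenvalue of their sum is within $\tau_n$ of $\mu_j$.

We pass to the limit as in [BLT, Section 4]. Fix a bijection $\varphi:\mathbb N^2\to\mathbb N$. By Gram–Schmidt, embed $\mathbb C^N$ isometrically in $\ell^2$ so that the $j$th eigenvector of $A_i^{(n)}$ lies in the span of the first $\varphi(i,j)$ basis vectors. Along a subsequence, all these eigenvectors converge in norm.

Since $b_j^i\to0$ as $j\to\infty$, each $A_i^{(n)}$ converges in norm to some $A_i$ with $\lambda(A_i)=b^i$. Since $\sum_ib_1^i<\infty$, the sums also converge in norm. Hence $\lambda(\sum A_i)=\mu$.

**Step 6: the smallest defect.** Consider the compact set of $\mu\in c_0^\downarrow$ with $\underline\mu\le\mu\le\lambda$ and $\rho(\mu)=0$. It contains $\underline\mu$. Let $\overline\mu$ maximize $\sum2^{-j}\mu_j$ on it.

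Let $J$ be a finite nonempty set of indices with $\overline\mu_j<\lambda_j$, and fix $\varepsilon>0$. For $j\in J$, let $j'\le j$ be the first index with $\overline\mu_{j'}=\overline\mu_j$. This entry can be raised slightly while preserving monotonicity and the bound $\lambda$. By maximality, some tuple has $j'\in K_0$ and $U_n(\mathbf K;\overline\mu)>-\varepsilon$. After shifting $j'$ to $j$ if necessary, $j\in K_0$.

Appending $[q]$ does not decrease $U_n$, because $b^i([q])\le qb_1^i$. So we may use the same $n$ and $N$ for all $j\in J$. Apply Lemma 7(a) with $\gamma=(\overline\mu_j-\tau_n)_{j\le N}$ and $\alpha^i=(b^i_j)_{j\le N}$. It gives a tuple with $K_0\supseteq J$ and $U_n(\mathbf K;\overline\mu)>-|J|\varepsilon$. Therefore
$$\rho(\lambda)\ge U_n(\mathbf K;\lambda)\ge(\lambda-\overline\mu)(J)-|J|\varepsilon.$$
It follows that $\sum(\lambda_j-\overline\mu_j)\le\rho(\lambda)$. Steps 5 and 1 give equality.

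**Step 7: intermediate defects.** By Step 5, every nonincreasing sequence between $\underline\mu$ and $\overline\mu$ is attainable. If $\rho(\lambda)=\infty$, we are done. Otherwise, for $t>0$ put
$$\mu^t_j=\max\big(\underline\mu_j,\min(\overline\mu_j,t)\big).$$
This differs from $\overline\mu$ only at the finitely many indices where $\overline\mu_j>t$. So $\sum_j(\lambda_j-\mu_j^t)$ is finite and continuous in $t>0$. It equals $\rho(\lambda)$ for large $t$, and it increases to $\sigma(\lambda)$ as $t\downarrow0$. With (3) and (6), this proves Theorem C. ∎

## 6. Proofs of the remaining results

*Proof of Theorem A.* By Theorems 3 and C, the operator $S$ exists exactly when $b^\pm\prec\lambda^\pm$ and the nonempty intervals $[\rho_+,\sigma_+]$ and $[\rho_-,\sigma_-]$ meet. They meet exactly when $\rho_+\le\sigma_-$ and $\rho_-\le\sigma_+$. ∎

In the next two lemmas, $b^i_1\to0$, and $d\in c_0^\downarrow$ is the decreasing rearrangement of all the numbers $b_j^i$.

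**Lemma 9.** *If each $b^i$ has at most one nonzero term, then $b\prec\lambda$ if and only if $d\prec_w\lambda$.*

*Proof.* Necessity follows from Theorem C and Lemma 2. Conversely, suppose $d\prec_w\lambda$. Lower the entries of $(\lambda_1,\dots,\lambda_n)$ towards zero, starting with the last, until their sum is $\sum_{i\le n}b_1^i$. The resulting vector majorizes $(b_1^1,\dots,b_1^n)$.

The finite Schur–Horn theorem gives a positive matrix $C$ with this vector as its spectrum and with diagonal $(b_1^i)_{i\le n}$. The columns of $C^{1/2}$ express $C$ as a sum of positive operators of rank at most one and norms $b_1^i$. Pass to the limit as in Step 2 to get a packing. ∎

**Lemma 10.** *Let $b\prec\lambda$.*

*(a) If $d\in\ell^1$, then $\rho=\sigma=\operatorname{exc}(\lambda,d)$.*

*(b) If $d\notin\ell^1$ and every $b^i$ has at most $k$ nonzero terms, then $\rho=0$ and $\sigma=\operatorname{exc}(\lambda,d)$.*

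*Proof.* (a) Every packing has defect $\sum\lambda_j-\sum d_j$. Apply Theorem C.

(b) Here $\sum_ib_1^i=\infty$, so $\rho=0$. Let $M=\sum A_i$ have the eigenvalues $\mu=\underline\mu$ from Step 3. By (6),
$$\operatorname{exc}(\lambda,d)=\sigma(\lambda)+\operatorname{exc}(\mu,d).$$
The last term is nonnegative by Lemma 2. Suppose, for a contradiction, that it exceeds some $c>0$. Fix $0<\varepsilon<c/(2k)$.

Choose $n$ such that $M_n=\sum_{i>n}A_i$ has norm at most $\varepsilon$. Let $a=\lambda(M_n)$, and let $d'$ be the decreasing rearrangement of the $b_j^i$ with $i>n$. Then $d'\prec_wa$ by Lemma 2. By Lemma 1, both $\sum(\mu_j-a_j)$ and $\sum(d_j-d'_j)$ equal $\sum_{i\le n}\operatorname{tr}A_i<\infty$. Hence $\operatorname{exc}(a,d')=\operatorname{exc}(\mu,d)>c$.

Choose $p$ with $a([r])-d'([r])>c$ for all $r\ge p$. Since $a\notin\ell^1$, we can lower finitely many $a_j$ with $j\ge p$ by a total of $c$, keeping them nonnegative. This gives $0\le M'\le M_n$ with $\operatorname{tr}(M_n-M')=c$ and $d'\prec_wa':=\lambda(M')$.

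We claim that $(b^i)_{i>n}$ packs in $M'\oplus2\varepsilon I_k$. Cut $d'$ into consecutive groups of $k$ terms. Regard each term as an edge joining its group to the index $i$ it came from. This bipartite multigraph has degree at most $k$. By König's edge-colouring theorem and compactness, it has a proper edge colouring with $k$ colours. Each colour occurs once in every group and at most once in every $b^i$. In particular, the $t$th term of any colour is at most $d'_{(t-1)k+1}$.

Split $M'\oplus2\varepsilon I_k$ into $k$ direct summands, the $r$th having eigenvalues $2\varepsilon,a'_r,a'_{r+k},\dots$. Since $d'_1\le a'_1\le\varepsilon$, the first $m$ eigenvalues of any summand add up to at least
$$2\varepsilon+\sum_{t=1}^{m-1}a'_{tk}\ \ge\ \varepsilon+\frac1k\,a'([mk])\ \ge\ \varepsilon+\frac1k\,d'([mk])\ \ge\ \sum_{t=1}^md'_{(t-1)k+1}.$$
By Lemma 9 and Theorem C, the terms of colour $r$ pack as rank-one operators in the $r$th summand. The rank-one operators belonging to a fixed $i$ lie in different summands, so their sum has eigenvalues $b^i$. This proves the claim.

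Adding $A_1,\dots,A_n$, we obtain a packing of $b$ in $M\oplus2\varepsilon I_k$ with defect at least $c$. But by Theorem C, (4), (5) and Lemma 1, every such defect is at most $2k\varepsilon<c$. This is a contradiction. ∎

*Proof of Corollary B.* Assume $b^\pm\prec\lambda^\pm$, which is necessary by Theorem A. Lemma 10 gives $\sigma_\pm=e_\pm$. It also gives $\rho_\pm=e_\pm$ when $d^\pm\in\ell^1$, and $\rho_\pm=0$ otherwise. So the inequalities $\rho_\pm\le\sigma_\mp$ are exactly (1). ∎

*Proof of Proposition D.* The number $\min(\sigma_+,\sigma_-)$ is a common defect. If it is positive, apply Theorem 3.

In the setting of Corollary B it remains, by symmetry, to treat $\sigma_+>0=\sigma_-$. Then $\rho_+=0\neq\sigma_+$, so $D_+$ is not trace class by Lemma 10(a). The ranks of the $(D_i)_+$ are therefore bounded, and $\sum\|(D_i)_+\|=\infty$.

Apply Lemma 8 to a packing in $T_+$ with defect $\sigma_+$, and use the result in the case $s=0$ of Theorem 3. For infinitely many $i$ we have a unit vector $u$ and $a>0$ with $A_iu=au$ and $2a\,uu^*\le T_+$.

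The vector $h_i=a^{-1/2}(W_i^+)^*T_+^{1/2}u\in H_i$ has norm one. It satisfies $W_i^-h_i=0$ and $T_+^{1/2}Wh_i=\sqrt a\,u$. Since $T_+^{1/2}$ has dense range in $\mathcal E_+$, the inequality $2a\,uu^*\le T_+$ gives $\|Wh_i\|^2\le\frac12$.

The $h_i$ are orthonormal, so the projection $I-W^*W$ has infinite trace. Thus $S=W^*TW$ has infinite-dimensional kernel, and it is unitarily equivalent to $T$. ∎

## 7. Two examples

**Example 1: the rank bound in Corollary B cannot be dropped.** Let $D_i=2^{-i}I_{2^i}$ and $T=(2)\oplus\bigoplus_iD_i$. A packing clearly exists, and (1) holds. However, a positive $S$ with this block diagonal equals $\sum S^{1/2}P_iS^{1/2}$, where $P_i$ projects onto $H_i$. Hence $\|S\|\le\sum\|D_i\|=1<\|T\|$. Theorem A detects this obstruction, since $\rho_+\ge1>0=\sigma_-$.

**Example 2: blocks can force a kernel.** For scalar diagonals, if $T$ is positive and injective and $d$ is a strictly positive diagonal of some $S\sim T$, then $d$ is a diagonal of $T$ itself [KW]. This fails for $2\times2$ blocks.

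Let $D_i=\operatorname{diag}(2^{-i},4^{-i})$, and let $T=\operatorname{diag}(1,4^{-1},4^{-2},\dots)$ in a basis $f_0,f_1,\dots$. The operators $2^{-i}f_0f_0^*+4^{-i}f_if_i^*$ sum to $T$, so some $S\sim T$ has block diagonal $(D_i)$.

For any such $S$, we have $\|S\|=\sum\|S^{1/2}P_iS^{1/2}\|$. So the top eigenvector of $S$ is a top eigenvector of every summand, and it lies in $S^{1/2}H_i$ for every $i$. Differences of its preimages show that $\dim\ker S=\infty$.
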